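\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\tO}{\tilde O}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hdr}[1]{\par\medskip\noindent\textbf{#1:}}

\title{Depth-First Search Takes Near-Diameter Time\\ in Every Excluded Minor Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing a depth-first search (DFS) tree is among the oldest problems in distributed graph algorithms. We give a deterministic CONGEST algorithm that solves it in $\tO(D)$ rounds on every network of diameter $D$ that excludes a fixed minor. This is optimal up to polylogarithmic factors.

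Such a bound was known for planar networks, by algorithms that depend on an embedding. For a planar network with one extra vertex, the known bounds were already at least $\sqrt n$. We build on the work of Haeupler, Li and Zuzic [PODC'18] on low-congestion shortcuts. One of our steps resembles their treatment of an apex, which is deleted from a spanning tree to leave a collection of cells. Our algorithm discovers the vertices that behave like apices and links the cells to them. Since the minors of the network are sparse, this can happen only a few times before many paths of a separator can be merged at once.

The algorithm computes no embedding and no structural decomposition, and its dependence on the excluded minor is polynomial. It also gives a deterministic parallel DFS algorithm with near-linear work and polylogarithmic depth for every excluded minor family.
\end{abstract}

\section{Introduction}

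A DFS tree of a connected graph is a rooted spanning tree in which every edge of the graph joins a vertex to one of its ancestors. A network of $n$ nodes can build one in $O(n)$ rounds by passing a token around~\cite{Awe85}. The evident lower bound is only $\Omega(D)$, where $D$ is the diameter, and $D$ is often far smaller than $n$.

For several other global problems, this kind of gap has been closed on networks that exclude a minor. The tool is the \textbf{low-congestion shortcut} framework~\cite{GH16}, which lets disjoint connected sets of nodes aggregate values simultaneously. Haeupler, Li and Zuzic~\cite{HLZ18} proved that all excluded minor networks have good shortcuts. After later refinements, minimum spanning tree, minimum cut and approximate shortest paths can all be solved on these networks in $\tO(D)$ rounds~\cite{GH21,GZ22,RGH22}.\footnote{The notation $\tO(\cdot)$ suppresses a factor $\log^{c}n$, where $c$ is an absolute constant.}

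DFS is missing from this list. Ghaffari and Parter~\cite{GP17} achieved $\tO(D)$ rounds on planar networks, and Jauregui, Montealegre and Rapaport~\cite{JMR25} did so deterministically. Both algorithms use a planar embedding to find a cycle that splits the network evenly. If we add one vertex to a planar network, the embedding may be lost while the diameter drops to $2$. Only general-purpose algorithms then apply, and their bounds are at least $\sqrt n$.

The difficulty is that fast aggregation does not suffice for the known general methods. Those methods either solve a matching problem to find many vertex-disjoint paths~\cite{AA88}, or grow the paths one vertex at a time~\cite{GGQ23}. Neither is known to reduce to a polylogarithmic number of aggregations.

In this paper we give such a reduction for every excluded minor family. It yields an $\tO(D)$-round deterministic algorithm for DFS. As in~\cite{HLZ18}, the algorithm does not examine the structure of the network. The excluded minor enters only in the proof that its loops end quickly.

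The rest of this section outlines the argument, reviews earlier work and sets up the tools. Section~\ref{sec:main} contains the proof. Routine implementation details are in Appendix~\ref{app}.

\subsection{Outline of the Proof}

We measure a network by its \textbf{minor density}, the largest ratio of edges to vertices in any of its minors. Let $\delta$ be an integer upper bound on it. Excluding $K_h$ as a minor gives $\delta=O(h\sqrt{\log h})$. We describe algorithms in terms of \textbf{basic steps}, such as summing values over connected components or computing a spanning forest. These are listed in Section~\ref{sec:steps}, and shortcuts make them cheap.

\begin{theorem}[\cite{GH21,HHW18,GZ22}]\label{thm:framework}
On a network of diameter $D$ and minor density at most $\delta$, a basic step can be carried out deterministically in $\poly(\delta)\cdot\tO(D)$ CONGEST rounds.
\end{theorem}

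Our contribution is that few basic steps are needed.

\begin{theorem}[Main Theorem]\label{thm:short}
A DFS tree of a connected graph of minor density at most $\delta$ can be computed deterministically in $\tO(\delta^4)$ basic steps.
\end{theorem}

Together, the two theorems give the distributed result.

\begin{corollary}
A DFS tree of a $K_h$-minor-free network can be computed deterministically in $\poly(h)\cdot\tO(D)$ CONGEST rounds.
\end{corollary}

The factor $D$ is necessary. On a cycle, a DFS tree is a directed Hamiltonian path, and the nodes need $\Omega(D)$ rounds to agree on a direction. Basic steps are also cheap on a PRAM (Fact~\ref{fact:pram}), which gives a second consequence.

\begin{corollary}
A DFS tree of a connected $K_h$-minor-free graph can be computed by a deterministic PRAM algorithm with $\poly(h)\cdot\tO(n)$ work and $\poly(h,\log n)$ depth.
\end{corollary}

Following Aggarwal and Anderson~\cite{AA88}, we build the tree from \textbf{path separators}. These are families of disjoint paths whose removal leaves no \emph{heavy} component, that is, no component with more than half of the vertices. The family of all single vertices is a path separator, and the task is to reduce the number of paths. To do so, we want to join many pairs of paths end to end by disjoint connecting paths.

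Suppose first that we have a family of paths which does leave a heavy component $C$. We can shorten every path until its end is adjacent to $C$, and then try to pair up the ends along a spanning tree of $C$. This fails when a few vertices of the tree, which we call \emph{hubs}, separate all the ends from one another.

Our next step resembles the apex argument of~\cite{HLZ18}. In that argument, deleting an apex from a spanning tree leaves subtrees, called cells, each with an uplink to the apex. Sparsity of the graph then yields an assignment between cells and parts that overloads no cell. We do not know the apices in advance, so we treat the hubs as apices, delete them and try again. Each failed attempt gives almost every path a cell with an uplink to a \emph{new} hub. After $2\delta$ failures, the paths and the hubs would form a minor that is too dense. An assignment of cells to hubs lets us put most hubs on connecting paths, so deleting hubs does not increase the number of paths.

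One problem remains: a separator has no heavy component to work with. We create one by releasing some of its vertices. The procedure above then either destroys the heavy component by deleting hubs, or joins many pairs of paths. A binary search finds two consecutive choices of the released set, one with each behavior, and the two outputs combine into a smaller separator.

\subsection{Related Work}

Awerbuch~\cite{Awe85} gave the $O(n)$-round algorithm for distributed DFS. Besides their planar algorithm, Ghaffari and Parter~\cite{GP17} obtained $\tO(\sqrt{Dn}+n^{3/4})$ rounds on general networks. Their paper and~\cite{JMR25} are the closest predecessors of ours. Small separators can also be found quickly in networks of low treewidth~\cite{IKNS22}, but an excluded minor network of diameter $2$ can have treewidth $\Omega(\sqrt n)$.

In the parallel setting, Reif~\cite{Rei85} showed that lexicographic DFS is P-complete. Aggarwal and Anderson~\cite{AA88} found some DFS tree in polylogarithmic depth through minimum-weight perfect matching, with work far above linear. Ghaffari, Grunau and Qu~\cite{GGQ23} achieved near-linear work with depth $\tO(\sqrt n)$. Planar graphs have efficient deterministic algorithms of polylogarithmic depth~\cite{Smi86,Hag90}. Chauhan, Datta and Praveen~\cite{CDP25} gave NC algorithms for bounded genus and for excluded minors with at most one crossing. To our knowledge, near-linear work together with polylogarithmic depth was not known for an arbitrary excluded minor, even with randomization.

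Shortcuts were introduced in~\cite{GH16} and extended to excluded minor graphs in~\cite{HLZ18} by means of the Graph Structure Theorem. Ghaffari and Haeupler~\cite{GH21} then obtained near-optimal shortcuts from minor density alone, and we adopt their parameter. Abraham and Gavoille~\cite{AG06} proved that excluded minor graphs have separators made of few shortest paths. Recent algorithms for separators~\cite{BKL26} and for graph minor decompositions~\cite{HJ26} run in linear and almost-linear time, but they are sequential.

Several ingredients of our proof come from elsewhere. The reduction in Section~\ref{sec:absorb}, and the plan of shrinking a separator after splitting its paths into two groups, are due to Aggarwal and Anderson~\cite{AA88}. Lemma~\ref{lem:gallai} is an approximate, quickly computable form of Gallai's theorem on packing paths between terminals~\cite{Gal61}. Its step of deleting tree vertices and reconnecting the pieces resembles~\cite{FR94}. Lemma~\ref{lem:assign} is an approximate form of the crown and expansion lemmas of kernelization~\cite{CFJ04,Tho10}. The counting in Fact~\ref{fact:sparse} is folklore.

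\subsection{Preliminaries}

Graphs are simple and undirected. A vertex set is connected if it induces a connected subgraph, and we identify components with their vertex sets. We write $N_H(X)$ for the vertices of $H$ outside $X$ that have a neighbor in $X$. A single vertex counts as a path. A \textbf{system of paths} $\cM$ is a family of pairwise vertex-disjoint paths. It has $|\cM|$ paths and covers the vertex set $V(\cM)$.

\subsubsection{CONGEST model}

The network is a connected graph whose nodes have distinct $O(\log n)$-bit identifiers. In each synchronous round, $O(\log n)$ bits may cross each edge in each direction. The nodes know $n$ and the bound $\delta$, and one node is marked as the root. At the end, every node must know its parent in a DFS tree with that root.

\subsubsection{Minor Density}

A graph has \textbf{minor density at most $\delta$} if every minor $H$ of it satisfies $|E(H)|\le\delta|V(H)|$. We take $\delta\ge1$ to be an integer. The property passes to subgraphs. It holds with $\delta=O(h\sqrt{\log h})$ for $K_h$-minor-free graphs~\cite{Kos84,Tho84}. Apart from Theorem~\ref{thm:framework}, we use it only through the following fact.

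\begin{fact}\label{fact:sparse}
Let $G$ have minor density at most $\delta$, and let $Y\subseteq V(G)$. Suppose that $u$ pairwise disjoint connected sets avoid $Y$, and that each has at least $2\delta$ neighbors in $Y$. Then $u\le|Y|$.
\end{fact}
\begin{proof}
Contract the $u$ sets and delete all other vertices outside $Y$. The resulting minor has $u+|Y|$ vertices and at least $2\delta u$ edges, so $2\delta u\le\delta(u+|Y|)$.
\end{proof}

\subsubsection{Shortcuts and Basic Steps}\label{sec:steps}

A subgraph is specified by having each node mark its incident edges. All values have $O(\log n)$ bits.

\begin{definition}[Basic step]
A \textbf{basic step} is one of the following operations.
\begin{enumerate}
\item[(B1)] Each node sends a value to each neighbor, and takes the minimum, maximum or sum of the values it receives.
\item[(B2)] Given a subgraph and a value at each node, each node learns the minimum, maximum or sum over its component.
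\item[(B3)] Given a subgraph $H$ and a forest $F\subseteq H$, extend $F$ to a forest that has one spanning tree for each component of $H$.
\item[(B4)] Given a forest with one marked node per tree and a value at each node, root each tree at its marked node. Each node learns its parent, the sum over its descendants and the sum over its ancestors.
\end{enumerate}
\end{definition}

Operation (B2) is part-wise aggregation. It takes $\poly(\delta)\cdot\tO(D)$ rounds deterministically~\cite{GH21,HHW18}, however large the diameters of the components are. Operation (B3) is a minimum spanning forest computation with weights $0$ and $1$. Both (B3) and (B4) reduce deterministically to polylogarithmically many aggregations~\cite{GZ22}. This is the content of Theorem~\ref{thm:framework}.

The parallel counterpart follows from the textbook algorithms for sorting, minimum spanning forests and Euler tours.

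\begin{fact}[see \cite{JaJ92}]\label{fact:pram}
A basic step can be carried out on a deterministic PRAM with $\tO(n+|E|)$ work and $\tO(1)$ depth.
\end{fact}

Algorithms that run on vertex-disjoint connected subgraphs can share their basic steps. We cycle through the types of step, and each subgraph sits out those it does not need.

\subsubsection{Path Separators}

\begin{definition}[Path separator]
Let $G$ have $n$ vertices. A vertex set is \textbf{heavy} if it has more than $n/2$ vertices. A \textbf{path separator} of $G$ is a system of paths $\cQ$ such that $G-V(\cQ)$ has no heavy component.
\end{definition}

When we pass to a subgraph $H$ of $G$, heaviness still refers to $n$ unless we say otherwise. Any two heavy sets intersect, which gives the following.

\begin{observation}\label{obs:heavy}
If $C\subseteq V(H)$ is heavy and $N_H(C)\subseteq X$, then every heavy component of $H-X$ is contained in $C$.
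\end{observation}

\section{Depth-First Search in Excluded Minor Graphs}\label{sec:main}

We prove Theorem~\ref{thm:short} in the following more precise form.

\begin{theorem}[Main Theorem, Extended Version]\label{thm:long}
Let $G$ be a connected $n$-vertex graph of minor density at most $\delta$, and let $r\in V(G)$. A deterministic algorithm computes a DFS tree of $G$ rooted at $r$ in $O(\delta^4\log^4n)$ basic steps. It also computes a path separator that consists of a single path starting at $r$.
\end{theorem}

\subsection{Two Parts of the Proof}

\hdr{Tree Part} The first part turns separators into a DFS tree. It is valid for all graphs and is essentially known~\cite{AA88}. We prove it in Section~\ref{sec:absorb} in order to count its basic steps.

\begin{theorem}[DFS Trees from Path Separators]\label{thm:absorb}
Let $G$ be connected. Suppose that every connected induced subgraph $G[U]$ can compute, in $s$ basic steps, a path separator of $G[U]$ with at most $k$ paths. Here heaviness refers to $|U|$. Then a DFS tree of $G$ with any given root can be computed in $O((s+k\log n)\log n)$ basic steps.
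\end{theorem}

\hdr{Separator Part} The second part is the new one. It is proved in Section~\ref{sec:sep}.

\begin{theorem}[Path Separators in Excluded Minor Graphs]\label{thm:sep}
In a connected graph of minor density at most $\delta$, a path separator with fewer than $720\delta^2$ paths can be computed deterministically in $O(\delta^4\log^3n)$ basic steps.
\end{theorem}

\hdr{Putting Them Together} The main theorem follows by substitution.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Apply Theorem~\ref{thm:absorb} with the values of $k$ and $s$ from Theorem~\ref{thm:sep}. In the resulting tree, the vertices whose subtrees are heavy form a path starting at $r$, and one step (B4) finds it. The subtrees hanging from this path are not heavy. No edge of $G$ joins two of them, because the tree is a DFS tree. Hence the path is a separator.
\end{proof}

\subsection{DFS Trees from Path Separators}\label{sec:absorb}

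\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Two vertices of a rooted tree are \emph{comparable} if one is an ancestor of the other. We grow a rooted tree $T\subseteq G$, starting from the root alone, and maintain two properties:
\begin{enumerate}
\item[(i)] adjacent vertices of $G$ that both lie in $T$ are comparable;
\item[(ii)] for each component $W$ of $G-V(T)$, the vertices of $N_G(W)$ are pairwise comparable.
\end{enumerate}
Once $T$ spans $G$, property (i) says that it is a DFS tree.

\hdr{Extending the Tree} For a component $W$, let $y$ be the deepest vertex of $N_G(W)$, and let $w\in W$ be a neighbor of $y$. Take any path $R$ in $G[W]$ that starts at $w$, and attach it to $T$ by the edge $yw$. The vertices of $N_G(W)\cup V(R)$ are then pairwise comparable. This set contains all tree neighbors of $V(R)$ and all neighbors of the components of $G[W]-V(R)$. So (i) and (ii) still hold. Different components can be extended at the same time.

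\hdr{One Phase} At the start of a phase, each component $U$ of $G-V(T)$ computes a path separator with at most $k$ paths. We maintain that the vertices of each separator path that are not yet in $T$ form a subpath, its \emph{remainder}.

Suppose that some component $W\subseteq U$ of $G-V(T)$ has more than $|U|/2$ vertices. There is at most one such component, and it contains a separator vertex. Choose $y$ and $w$ as above. Take a path in $G[W]$ from $w$ to a separator vertex $z$ that contains no other separator vertex. Continue from $z$ along the longer side of the remainder that contains $z$, up to its end. This remainder is connected and avoids $T$, so it lies in $W$. Extend $T$ by the resulting path.

The remainder that contained $z$ loses at least half of its vertices, and the other remainders are unchanged. So after $O(k\log n)$ extensions no such $W$ is left. Each extension takes $O(1)$ basic steps. Every phase halves the size of the largest component, so there are $O(\log n)$ phases.
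\end{proof}

\subsection{Path Separators in Excluded Minor Graphs}\label{sec:sep}

Throughout this section, $G$ is a connected $n$-vertex graph of minor density at most $\delta$. We proceed in four stages.
\begin{enumerate}
\item Given terminals in a connected set, we find many disjoint paths between them, or a few hubs that separate them (Sections~\ref{sec:tree} and~\ref{sec:gallai}).
\item We select hubs that can be placed on such paths without entering the heavy component (Section~\ref{sec:assign}).
\item We combine these into a procedure that merges many paths or destroys the heavy component (Section~\ref{sec:probe}).
\item We run this procedure inside a binary search to shrink a separator (Section~\ref{sec:wrap}).
\end{enumerate}

\subsubsection{Warm-up: Terminals in a Forest}\label{sec:tree}

A \textbf{terminal} is a token placed on a vertex, which is called its \textbf{anchor}. Several terminals may share an anchor. Later, the terminals will stand for the path ends that we want to join.

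\begin{definition}[Connector, cover]
A \textbf{connector} is a path together with two distinct terminals anchored at its two ends. The path may be a single vertex that carries both terminals. A vertex set $X$ is a \textbf{cover} if each component left after deleting $X$ carries at most one terminal. We call the vertices of a cover \textbf{hubs}.
\end{definition}

Vertex-disjoint connectors necessarily use distinct terminals. In a forest, a greedy rule finds a cover and equally many disjoint connectors.

\begin{lemma}\label{lem:tree}
Given a forest $F$ with terminals, we can compute a cover $X$ of $F$ and $|X|$ disjoint connectors in $F$ in $O(\log n)$ basic steps.
\end{lemma}
\begin{proof}
Root every tree. Working up from the leaves, let $c(v)$ be the number of terminals anchored at $v$ plus the number of children $u$ of $v$ with $c(u)=1$. Put $X=\{v:c(v)\ge2\}$.

Let $v\notin X$. By induction, $c(v)$ is the number of terminals that can be reached from $v$ by descending without entering $X$. Applying this to the top vertex of each component of $F-X$ shows that $X$ is a cover.

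Each $z\in X$ selects two of the contributions to $c(z)$ and follows them down to their terminals. This gives a connector through $z$. Its other vertices lie in components of $F-X$ whose top vertices are children of $z$. Hence the connectors of different hubs are disjoint. Appendix~\ref{app} shows how to evaluate $c$ in $O(\log n)$ basic steps.
\end{proof}

\subsubsection{Connectors and Hubs}\label{sec:gallai}

A cover of a spanning tree need not be a cover of the graph. We therefore delete the hubs, reconnect the pieces of the tree, and repeat. A terminal that stays connected to another terminal gains an uplink to a new hub each time.

\begin{lemma}\label{lem:gallai}
Given a connected set $C$ with terminals, we can compute in $O(\delta\log n)$ basic steps a family of $\nu$ disjoint connectors in $G[C]$ and a cover $X$ of $G[C]$ with $|X|\le6\delta\nu$.
\end{lemma}
\begin{proof}
Let $F_1$ be a spanning tree of $G[C]$. For $j=1,\dots,2\delta$, do the following. Apply Lemma~\ref{lem:tree} to $F_j$ and the terminals anchored in it, obtaining a cover $X_j$. Then extend $F_j-X_j$ to a forest $F_{j+1}$ that spans each component of $G[C]-(X_1\cup\dots\cup X_j)$.

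The sets $X_j$ are disjoint. Let $X^*$ be their union, and let $\nu=\max_j|X_j|$. We output the connectors of an iteration that attains $\nu$. Note that $|X^*|\le2\delta\nu$.

Call a terminal \emph{crowded} if it lies in a component of $G[C]-X^*$ together with another terminal. We claim that at most $2|X^*|$ terminals are crowded. Given the claim, adding their anchors to $X^*$ yields a cover with at most $3|X^*|\le6\delta\nu$ vertices.

For a crowded terminal $x$, let $K_j(x)$ be the component of $F_j-X_j$ that carries $x$. The tree of $F_j$ that carries $x$ also carries another terminal, and $K_j(x)$ does not. So $K_j(x)$ is a proper subtree of that tree, and it has a neighbor in $X_j$.

Call $x$ \emph{spoiled} if $X_{j+1}$ meets $K_j(x)$ for some $j<2\delta$. For a fixed $j$ the sets $K_j(x)$ are pairwise disjoint. So each hub spoils at most one terminal, and at most $|X^*|$ terminals are spoiled.

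Now let $x$ be crowded but not spoiled. Since $F_{j+1}$ contains $F_j-X_j$, we have
\[
K_1(x)\subseteq K_2(x)\subseteq\dots\subseteq K_{2\delta}(x).
\]
Thus $K_{2\delta}(x)$ has a neighbor in each of $X_1,\dots,X_{2\delta}$. The sets $K_{2\delta}(x)$ are connected, pairwise disjoint and disjoint from $X^*$. By Fact~\ref{fact:sparse}, there are at most $|X^*|$ of them. This proves the claim.
\end{proof}

\subsubsection{Assigning Cells to Hubs}\label{sec:assign}

The cover in Lemma~\ref{lem:gallai} may have more hubs than there are connectors. If we added every hub to our system as a one-vertex path, we could lose more than we gain by joining. We therefore keep only a subset of the hubs, most of which can be given connectors of their own.

\begin{definition}[Cell]
Let $X$ be a cover of $G[C]$ and let $x$ be a terminal. If the anchor of $x$ is not in $X$, then $\cell(x)$ is the component of $G[C]-X$ that carries $x$, and $\Gamma(x)$ is the set of its neighbors in $X$. If the anchor is in $X$, then $\cell(x)=\emptyset$ and $\Gamma(x)$ consists of the anchor. We call $\Gamma(x)$ the \textbf{hubs of $x$}.
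\end{definition}

Since $X$ is a cover, the cells of different terminals are disjoint.

\begin{lemma}\label{lem:assign}
Let $C$ be a connected set with terminal set $A$ and cover $X$. In $O(\delta\log n)$ basic steps we can compute $Y\subseteq X$, $A'\subseteq A$ and a family of disjoint connectors such that:
\begin{enumerate}
\item[(a)] $|A\setminus A'|\le9|X|+1$;
\item[(b)] for every $x\in A'$, the set $\cell(x)$ is not heavy and $\Gamma(x)\subseteq Y$;
\item[(c)] there are at least $2|Y|/3$ connectors. Each joins two terminals of $A'$, contains exactly one vertex of $Y$, and otherwise lies in the cells of its two terminals.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $Y=X$, and let $A'$ be $A$ without the terminal whose cell is heavy, if there is one. Then (b) holds, and we will maintain it.

A \emph{pass} begins with no terminal assigned. A hub is \emph{full} when two terminals are assigned to it. The pass has $2\delta$ rounds. In each round, every unassigned $x\in A'$ that has a non-full hub in $\Gamma(x)$ proposes to one such hub. Each hub accepts proposals until it is full. Let $Y'$ be the set of full hubs at the end of the pass.

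If $|Y'|\ge2|Y|/3$, we stop. Each $z\in Y'$ joins its two terminals by a path through $z$ and their cells. These connectors satisfy (c).

Otherwise, we remove from $A'$ every terminal that has a hub outside $Y'$, replace $Y$ by $Y'$, and start a new pass. This preserves (b). The size of $Y$ shrinks by a factor of at least $2/3$ each time, and a pass with $Y=\emptyset$ stops. So there are $O(\log n)$ passes.

It remains to count the terminals removed after one pass. At most $2|Y|$ of them were assigned. An unassigned one had a non-full hub throughout, so it proposed and was rejected in all $2\delta$ rounds. A hub that rejects a proposal is full from then on. Hence these proposals went to $2\delta$ distinct hubs, and the cell of the terminal has $2\delta$ neighbors in $Y$. By Fact~\ref{fact:sparse}, there are at most $|Y|$ such terminals.

So a pass removes at most $3|Y|$ terminals. The sizes of $Y$ sum to at most $3|X|$ over all passes, which proves (a).
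\end{proof}

\subsubsection{Probing a Subgraph}\label{sec:probe}

We now come to the central procedure. Its input is a system of paths that may leave a heavy component.

\begin{lemma}[Probe Lemma]\label{lem:probe}
Let $H$ be an induced subgraph of $G$, let $\cM$ be a system of $m$ paths in $H$, and let $g$ be an integer with $1\le g\le m/(120\delta^2)$. In $O(\delta^2\log n)$ basic steps we can compute a system $\cM'$ of paths in $H$, together with one of two outcomes.
\begin{description}
\item[Open.] We have $|\cM'|\le m-g$, and no heavy component of $H-V(\cM')$ meets $V(\cM)$.
\item[Closed.] We also obtain a set $Z\subseteq V(H)$ with $|\cM'|\le m-|Z|/3$. Neither $H-V(\cM')$ nor $H-V(\cM)-Z$ has a heavy component.
\end{description}
If $H-V(\cM)$ has no heavy component, the outcome is closed.
\end{lemma}

\begin{proof}
Start with $\cM'=\cM$ and $Z=\emptyset$. If $H-V(\cM)$ has no heavy component, return \emph{closed}. Otherwise let $C$ be that component.

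Declare all paths \emph{active}, and choose one end of each as its \emph{tip}. An active path will always be a subpath of a path of $\cM$. Call $m-|\cM'|$ the \emph{gain}. Repeat the following iteration.

\begin{enumerate}
\item \textbf{Trim.} From each active path, remove vertices at the tip until the tip has a neighbor in $C$. Discard the path if no vertex remains. If the gain is now at least $g$, return \emph{open}.
\item \textbf{Pair.} For each active path, place a terminal on a neighbor of its tip in $C$. Apply Lemma~\ref{lem:gallai} to obtain $\nu$ connectors and a cover $X$. If $\nu\ge g$, use each connector to join its two paths tip to tip, and return \emph{open}.
\item \textbf{Assign.} Apply Lemma~\ref{lem:assign} to obtain $Y$, $A'$ and a family of connectors. Use each of these connectors to join its two paths. Add every vertex of $Y$ that is on no connector to $\cM'$ as a one-vertex path. The joined paths and the one-vertex paths are inactive from now on. Add $Y$ to $Z$.
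\item \textbf{Descend.} If $G[C]-Y$ has no heavy component, return \emph{closed}. Otherwise replace $C$ by that component.
\end{enumerate}

\hdr{Invariants} We claim that the following hold at the start of every iteration.
\begin{enumerate}
\item[(I1)] The family $\cM'$ is a system of paths in $H$. The set $C$ is a heavy component of both $H-V(\cM')$ and $H-V(\cM)-Z$.
\item[(I2)] The gain is at least $|Z|/3$ plus the number of discarded paths.
\end{enumerate}

Both hold initially. Step~1 removes no neighbor of $C$ from the paths, so it preserves them.

In Steps 2 and 3, the connectors are disjoint and lie in $C$, which avoids $V(\cM')$. Each active path has only one terminal. So every join turns two paths into one path, and $\cM'$ remains a system of paths.

Suppose that Step~3 uses $p\ge2|Y|/3$ connectors. It then adds $|Y|-p$ one-vertex paths. The gain increases by $2p-|Y|\ge|Y|/3$, which preserves (I2).

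Suppose that Step~4 finds a heavy component $C'$ of $G[C]-Y$. Clearly $C'$ is a component of $H-V(\cM)-Z$ for the new $Z$. By Lemma~\ref{lem:assign}(b), each nonempty cell of a terminal in $A'$ is a component of $G[C]-Y$ and is not heavy. So these cells avoid $C'$. Step~3 added to $V(\cM')$ only the set $Y$ and vertices of these cells, so $C'$ avoids $V(\cM')$. Finally,
\[
N_H(C')\subseteq N_H(C)\cup Y\subseteq V(\cM').
\]
This proves (I1) for $C'$.

\hdr{The Outcomes} When we return \emph{open}, the gain is at least $g$. In Step~2 this is because the gain was nonnegative before the joins. Moreover, $V(\cM')$ contains $N_H(C)$. By Observation~\ref{obs:heavy}, any heavy component of $H-V(\cM')$ lies in $C$, and $C$ avoids $V(\cM)$.

When we return \emph{closed} in Step~4, both $V(\cM')$ and $V(\cM)\cup Z$ contain $N_H(C)\cup Y$. By Observation~\ref{obs:heavy}, a heavy component left by either set would lie in $C\setminus Y$, which is impossible. The bound on $|\cM'|$ follows from (I2).

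\hdr{Bounding the Number of Iterations} We show that the procedure returns no later than Step~1 of iteration $2\delta+1$. Suppose it does not. At that point the gain is less than $g$. By (I2), we have $|Z|<3g$, and fewer than $g$ paths have been discarded.

For $j=1,\dots,2\delta$, let $C_j$, $Y_j$ and $A'_j$ be the sets used in iteration $j$, and let $C_{j+1}$ be the component it passes on. Each of these iterations had $\nu<g$, so its cover had fewer than $6\delta g$ hubs. Every path of $\cM$ falls into one of four groups.
\begin{itemize}
\item It was discarded. There are fewer than $g$ such paths.
\item It was joined in Step~3. There are at most $2|Z|<6g$ such paths.
\item In some iteration $j$, it was active and its terminal was not in $A'_j$. By Lemma~\ref{lem:assign}(a), there are at most $2\delta(54\delta g+1)$ such paths.
\item It was active, with its terminal in $A'_j$, in every iteration $j\le2\delta$.
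\end{itemize}

For a path $P\in\cM$ in the last group, let $B_P$ be the union of $V(P)$ with the cells of its terminals from all $2\delta$ iterations. Each nonempty cell contains an anchor adjacent to $P$, so $B_P$ is connected.

The paths of $\cM$ avoid $C_1$, which contains $Z$ and all the cells. The cells from iteration $j$ are pairwise disjoint and lie in $C_j\setminus(Y_j\cup C_{j+1})$. All earlier hubs of $Z$ lie outside $C_j$, and all later cells and hubs lie inside $C_{j+1}$. Hence the sets $B_P$ are pairwise disjoint and avoid $Z$.

Next, $B_P$ has a neighbor in every $Y_j$. Indeed, let $x$ be the terminal of $P$ in iteration $j$. If $\cell(x)$ is empty, then the anchor of $x$ lies in $Y_j$ and is adjacent to $P$. Otherwise $\cell(x)$ is not heavy, so it is a proper subset of the connected set $C_j$. It therefore has a neighbor in $C_j$, and this neighbor belongs to $\Gamma(x)\subseteq Y_j$.

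The sets $Y_j$ are disjoint, so each $B_P$ has at least $2\delta$ neighbors in $Z$. By Fact~\ref{fact:sparse}, the last group has at most $|Z|<3g$ paths. Adding up the four groups gives
\[
m<10g+108\delta^2g+2\delta\le120\delta^2g,
\]
which contradicts the assumption on $g$. So there are $O(\delta)$ iterations, and each takes $O(\delta\log n)$ basic steps.
\end{proof}

\subsubsection{Wrapping Up: From Probes to Small Separators}\label{sec:wrap}

An open probe gives fewer paths, but these may leave a heavy component. A closed probe gives a set $Z$ that destroys the heavy component. We now obtain one of each, for two subgraphs that differ in a single vertex.

\begin{lemma}\label{lem:reduce}
Given a path separator of $G$ with $k\ge720\delta^2$ paths, we can compute a path separator with $k-\Omega(k/\delta^2)$ paths in $O(\delta^2\log^2n)$ basic steps.
\end{lemma}
\begin{proof}
Split the separator into a system $\cM$ of $m=\lfloor k/2\rfloor$ paths and a system $\cS$ of the other $k-m$ paths. Put $g=\lfloor m/(120\delta^2)\rfloor$. Then $g\ge3$ and $g=\Omega(k/\delta^2)$. We will find a separator with at most $k-g/6$ paths.

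List the vertices of $\cS$ as $v_1,\dots,v_L$, one path after another, and each path from one end to the other. For $0\le\tau\le L$, let $\cS_\tau$ be what remains of $\cS$ after removing $v_1,\dots,v_\tau$. This is a system of at most $k-m$ paths. Let $H_\tau=G-V(\cS_\tau)$. By \emph{probing $\tau$} we mean applying Lemma~\ref{lem:probe} to $H_\tau$, $\cM$ and $g$. We denote the resulting system by $\cM'_\tau$.

The probe of $0$ is closed, because $\cM\cup\cS$ is a separator. If the probe of $L$ is closed, then $\cM'_L$ is a separator of $H_L=G$ with at most $m$ paths, and we are done.

Otherwise, we keep a closed index and a larger open index. We repeatedly probe the midpoint and let it replace the index that has the same outcome. This does not require the outcomes to be monotone. After $O(\log n)$ probes we have a closed index $\tau$ such that $\tau+1$ is open. Let $Z$ be the set returned for $\tau$.

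\hdr{Case $|Z|\ge g/2$} The system $\cM'_\tau\cup\cS_\tau$ is a separator, since $H_\tau-V(\cM'_\tau)$ has no heavy component. It has at most $k-|Z|/3\le k-g/6$ paths.

\hdr{Case $|Z|<g/2$} Take the system $\cM'_{\tau+1}\cup\cS_{\tau+1}$. For each vertex of $Z\cup\{v_{\tau+1}\}$ that it does not cover, add a one-vertex path. Call the resulting system $\cQ$. As $g\ge3$,
\[
|\cQ|\le(m-g)+(k-m)+g/2+1\le k-g/6.
\]
Suppose that $G-V(\cQ)$ has a heavy component $K$. Then $K$ lies in a heavy component of $H_{\tau+1}-V(\cM'_{\tau+1})$. The probe of $\tau+1$ is open, so $K$ avoids $V(\cM)$. It also avoids $v_{\tau+1}$ and $Z$. Hence $K$ is a heavy connected set in $H_\tau-V(\cM)-Z$. This is impossible, because the probe of $\tau$ is closed. So $\cQ$ is a separator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Start with the separator that consists of all $n$ one-vertex paths. Apply Lemma~\ref{lem:reduce} as long as at least $720\delta^2$ paths remain. Each application multiplies their number by $1-\Omega(1/\delta^2)$. So there are $O(\delta^2\log n)$ applications, which take $O(\delta^4\log^3n)$ basic steps in total.
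\end{proof}

\subsection{Conclusion and Open Problems}

We have shown that DFS reduces to $O(\delta^4\log^4n)$ basic steps. It can therefore be solved in near-diameter time on every excluded minor network, and more generally whenever the minor density is polylogarithmic. We have not tried to optimize either exponent.

The main question left open is whether polylogarithmically many basic steps suffice for all graphs. Our argument uses sparsity three times. In Lemma~\ref{lem:assign} it only speeds up a maximal matching computation. In Lemma~\ref{lem:gallai} it takes the place of an approximate vertex-capacitated flow algorithm. In Lemma~\ref{lem:probe} it limits how often trimming can expose new hubs, and we do not know a substitute for it there. A second question is whether a similar method applies to DFS in directed graphs that exclude a minor.

\appendix
\section{Implementation with Basic Steps}\label{app}

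Here we justify the step counts used above. Each subroutine runs inside a connected graph, so a global count or a broadcast costs one step (B2). The same operation gives the sizes of components, and hence identifies the heavy one.

\subsection{Paths}

A system of paths is stored by marking its vertices and edges. A path is named by its smallest identifier. Rooting it at one end with (B4) gives each vertex its position. To trim a path, we use (B2) to find the first position that has a neighbor in $C$. To join two paths, we mark the connector and its two attaching edges.

To find a path between two given vertices of a connected set, take a spanning tree rooted at the first vertex. Then mark the vertices whose subtrees contain the second. This takes $O(1)$ steps and can be done in disjoint sets at the same time.

In Section~\ref{sec:absorb}, we root a spanning tree of $W$ at $w$ and choose $z$ to be a separator vertex of least depth. The tree path to $z$ then contains no other separator vertex. The depths in $T$, which determine $y$, are ancestor sums.

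In Lemma~\ref{lem:reduce}, we order the paths by name, and the vertices by the pair (path name, position). These keys have $O(\log n)$ bits. The key of any given rank can be found by bisection with $O(\log n)$ global counts. This is enough to split the separator and to form $\cS_\tau$.

\subsection{The Recurrence of Lemma~\ref{lem:tree}}

We use a heavy-light decomposition. Each non-leaf vertex selects a child with a largest subtree, and the selected edges split the forest into vertex-disjoint \emph{chains}. The \emph{level} of a chain is the number of unselected edges between it and the root. Levels are at most $\log_2n$, and both chains and levels are computed in $O(1)$ steps. We process the chains by decreasing level, handling all chains of one level together.

For a vertex $v$ on a current chain, let $e(v)$ be the number of terminals at $v$ plus the number of unselected children $u$ with $c(u)=1$. Those children have already been processed. If $e(v)\ge2$, then $c(v)\ge2$, so $v$ contributes nothing to its parent. Removing these vertices cuts the chain into segments on which $e(v)\in\{0,1\}$.

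By induction from the bottom of a segment, $c(v)=1$ exactly when the sum of $e$ over $v$ and the segment vertices below it is odd. One step (B4) computes these sums, and one step (B1) then determines every $c(v)$. Each level therefore takes $O(1)$ steps.

Finally, each hub selects two contributions by smallest identifier. If it selects a child $u$, the connector continues through exactly those vertices $v$ in the component of $u$ in $F-X$ that have $c(v)=1$. One step (B2) informs them.

\subsection{Terminals and Proposals}

A terminal is held by its tip, which is adjacent to its anchor. An anchor can therefore count its terminals and exchange messages with them by (B1).

In a round of Lemma~\ref{lem:assign}, the hubs of $Y$ first tell their neighbors whether they are full. Each participating cell uses (B2) to choose one edge to a non-full hub and sends its proposal over that edge. A terminal with an empty cell proposes directly from its tip. Each hub accepts at most two proposals, by smallest identifier, and the answers return the same way. So a round takes $O(1)$ basic steps.

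\end{document}
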